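\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\begin{center}
{\large\textbf{On Sign-Restricted Time-Varying VAR Models:\\ Inconsistency, Posterior Limits and Impulse Response Analysis}}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sign restrictions are a common way to identify shocks in vector autoregressions with drifting parameters. The posterior that uses a uniform rotation prior at every date and conditions jointly on the restrictions has recently become computable. This paper asks whether it recovers the identified set in large samples, and shows that in general it does not, even when the restrictions are true and the likelihood is correct. For restrictions on the responses to one shock, the posterior is inconsistent at every true parameter path unless the restrictions amount to a sign normalization. This holds for a wide class of priors, including random walks with inverse Wishart hyperpriors. Under slow drift we find the posterior limit, which minimizes the Kullback--Leibler divergence minus the log volume of the admissible rotations. In a supply and demand model, the limiting correlation of the innovations is zero whenever the true one is at most $2/\pi$ in absolute value. In a second example, credible intervals miss the whole identified set. Finally, we prove that the conditionally uniform posterior is consistent under the same random-walk priors.

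\medskip
\noindent{\bf Keywords}: Set Identification; Time-Varying Impulse Response; Posterior Consistency

\noindent{\bf JEL Classification}: C11, C14, C32
\end{abstract}

\section{Introduction}

Structural vector autoregressive (VAR) models identified by sign restrictions are a standard tool of empirical macroeconomics (Uhlig, 2005; Rubio-Ram\'irez, Waggoner and Zha, 2010). Inference is usually Bayesian, with a uniform prior on the rotation that links structural shocks to reduced-form innovations. With constant parameters, the large-sample behaviour of this approach is well understood. The posterior learns the reduced form and concentrates on the true identified set, while the prior keeps its influence within that set (Moon and Schorfheide, 2012; Baumeister and Hamilton, 2015; Giacomini and Kitagawa, 2021).

Following Cogley and Sargent (2005) and Primiceri (2005), many studies let the parameters drift, and impose the sign restrictions at each date. Earlier work draws the reduced form first and then searches for an admissible rotation date by date (e.g., Baumeister and Peersman, 2013; Bognanni, 2018). Arias, Rubio-Ram\'irez, Shin and Waggoner (2026) introduce rotation-invariant time-varying models, in which the whole sequence of rotations has a uniform prior, and give a sampler for the posterior conditional on the restrictions. We call this the \emph{joint} posterior, and call the target of the earlier approach the \emph{conditionally uniform} posterior. To our knowledge, it is not known whether either one concentrates on the true identified set.

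This paper settles the question. The joint posterior multiplies the reduced-form likelihood, once per restricted date, by the volume of the admissible rotations. With constant parameters there is one such factor, and the data overwhelm it. With drifting parameters the number of factors grows as fast as the sample, and they shift the limit of the posterior.

We now relate this finding to earlier work. The volume factor itself is known. Uhlig (2017), Amir-Ahmadi and Drautzburg (2021) and Read and Zhu (2026) use or discuss the conditionally uniform prior, which removes it. Arias, Rubio-Ram\'irez, Rudolf and Shin (2025) argue for keeping it, since its removal makes the prior depend on the identification scheme. Giacomini, Kitagawa and Read (2021) study a related reweighting under narrative restrictions. These papers have constant parameters. The failure found here resembles the incidental parameter problem of Neyman and Scott (1948), although the rotations do not enter the likelihood at all. Our proofs build on the testing approach of Schwartz (1965), on the analysis of pseudo-true limits by Berk (1966) and Shalizi (2009), and on frozen-coefficient approximations of locally stationary processes (Dahlhaus, 1996; Yan, Gao and Peng, 2021).

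We make three contributions. First, we give a criterion for inconsistency of the joint posterior that does not depend on the reduced-form prior. For impulse response restrictions on one shock, it holds at every true path unless the restrictions merely normalize a sign. Second, we find the posterior limit under slow drift and compute it in two standard examples. Third, we prove that the conditionally uniform posterior is consistent, also under fixed hyperpriors on the amount of drift.

Section 2 sets out the model and the general results. Section 3 determines which restrictions cause inconsistency and how to avoid it. Section 4 works out the examples, and Section 5 concludes. Appendix A proves the main results, using lemmas that are stated and proved in Appendix B.

Throughout, $\tau_t=t/T$, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the operator norm, and $\lambda_{\min}$ is the smallest eigenvalue. The letters $c$ and $C$ denote positive constants that may change between appearances. We write $X$ for the data, $\to_P$ for convergence in probability under their true law, and ``w.p.a.1'' for ``with probability approaching one''.

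\section{The Sign-Restricted Time-Varying VAR($p$) Model}

Consider the $d$-dimensional model
\begin{equation}\label{model}
x_t=B_tz_{t-1}+L(\Omega_t)O_t\varepsilon_t,\qquad t=1,\ldots,T,
\end{equation}
where $z_{t-1}=(1,x_{t-1}^\top,\ldots,x_{t-p}^\top)^\top$, $L(\Omega)$ is the Cholesky factor of $\Omega$, $O_t$ is orthogonal, and the $\varepsilon_t$ are i.i.d.\ $N(0,I_d)$. We write $\Omega_t=\Omega(\omega_t)$, where $\Omega(\cdot)$ is a continuously differentiable homeomorphism from $\mathbb{R}^{d(d+1)/2}$ onto the positive definite matrices. The reduced-form parameter is $\theta_t=(\operatorname{vec}B_t,\omega_t)\in\mathbb{R}^k$, and $\bth=(\theta_1,\ldots,\theta_T)$ is its path. The conditional density $f_t(\theta_t)$ of $x_t$ does not involve $O_t$.

The sign restrictions are $g(\theta_t,O_t)>0$, for a continuous vector-valued function $g$. They are imposed at the dates $\cT=\{t:\tau_t\in\cU\}$, where $\cU\subset[0,1]$ is a finite union of closed intervals of positive length. With $\mu$ the Haar probability measure on the orthogonal group, let
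\[
\cS(\theta)=\{O:g(\theta,O)>0\},\qquad v(\theta)=\mu(\cS(\theta)).
\]
By Fatou's lemma, $v$ is lower semicontinuous.

Let $\Pi_T$ be a prior for $\bth$. Give the $O_t$ independent priors $\mu$, and condition on the restrictions. Integrating out the rotations gives the joint posterior
\begin{equation}\label{joint}
\Pi^J(d\bth\mid X)\propto\prod_{t=1}^Tf_t(\theta_t)\prod_{t\in\cT}v(\theta_t)\;\Pi_T(d\bth).
\end{equation}
The conditionally uniform posterior $\Pi^C$ is defined by replacing $v$ in \eqref{joint} with $\mathbf{1}\{v>0\}$. Under both posteriors, given $\bth$, the rotations $O_t$ with $t\in\cT$ are independent and uniform on $\cS(\theta_t)$.

We work under the following conditions.

\begin{assumption}\label{A1}
\leavevmode
\begin{enumerate}
\item The data follow \eqref{model} with fixed initial values, nonrandom rotations and $\theta_t=\theta^0(\tau_t)$, where $\theta^0$ is continuous on $[0,1]$. The companion matrix of $B^0(u)$ has spectral radius below one for every $u$.
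\item For every $u\in\cU$, $v$ is positive and continuous at $\theta^0(u)$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{A2}
For all $R,\kappa>0$ there are $\eta>0$ and a compact set $\cK_0$ with the following property. For each $\omega\notin\cK_0$ with $\|\Omega(\omega)\|\le R$, there is a unit vector $e$ such that $e^\top\Omega(\omega')e\le\kappa$ whenever $|\omega'-\omega|\le\eta$ and $\|\Omega(\omega')\|\le R$.
\end{assumption}

\begin{assumption}\label{A3}
For every step function $\vartheta:[0,1]\to\mathbb{R}^k$ with finitely many steps and every $r>0$,
\[
T^{-1}\log\Pi_T\Big(\max_t|\theta_t-\vartheta(\tau_t)|<r\Big)\to0.
\]
\end{assumption}

Assumption \ref{A1} says that the likelihood is correct and the restrictions can be satisfied at the truth. Constant parameters are a special case. Assumption \ref{A2} concerns only the coordinates chosen for $\Omega$: a small step must not move a direction of near singularity by much. Assumption \ref{A3} is a weak support condition.

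We measure the distance between two paths, and the roughness of a path, by
\[
d_T(\bth,\bth')=\frac1T\sum_{t=1}^T\big(|\theta_t-\theta'_t|\wedge1\big),\qquad
\cR_T(\bth)=\frac1T\sum_{t=2}^T\big(|\theta_t-\theta_{t-1}|\wedge1\big).
\]
A function on $[0,1]$ is identified with its values at the $\tau_t$. We call a prior \emph{slow} if $T^{-1}\log\Pi_T(\cR_T>\delta_T)\to-\infty$ for some $\delta_T\to0$.

The usual prior is the random walk
\begin{equation}\label{rw}
\theta_0\sim N(m_0,V_0),\qquad \theta_t-\theta_{t-1}\ \text{i.i.d.}\ N(0,Q),
\end{equation}
with $m_0$ and $V_0>0$ fixed. We call it \emph{hierarchical} if $Q$ has a fixed distribution on the positive definite matrices that gives positive mass to $\{\|Q\|<q\}$ for every $q>0$. Inverse Wishart and inverse gamma hyperpriors, with any block structure, are of this kind. The next proposition checks the assumptions for the specifications used in practice.

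\begin{proposition}\label{P21}
\leavevmode
\begin{enumerate}
\item Assumption \ref{A2} holds for the triangular parametrization of Primiceri (2005). It also holds when $\omega$ consists of the log standard deviations and the correlation parameters of Archakov and Hansen (2021).
\item Every hierarchical prior satisfies Assumption \ref{A3}.
\item If $Q=Q_T$ is nonrandom, $\|Q_T\|\to0$ and $T\lambda_{\min}(Q_T)\to\infty$, then \eqref{rw} satisfies Assumption \ref{A3} and is slow.
\end{enumerate}
\end{proposition}

\subsection{Inconsistency}

Let $\Sigma(u)$ be the second moment matrix of $z_{t-1}$ in the stationary VAR with parameter $\theta^0(u)$. The local Kullback--Leibler divergence of $\theta$ from the truth is
\[
K(\theta,u)=\frac12\Big\{\tr\Big(\Omega^{-1}\big[\Omega^0(u)+(B-B^0(u))\Sigma(u)(B-B^0(u))^\top\big]\Big)-d+\log\frac{\det\Omega}{\det\Omega^0(u)}\Big\}.
\]
Define
\begin{equation}\label{F}
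\begin{gathered}
F(\theta,u)=K(\theta,u)-\mathbf{1}\{u\in\cU\}\log v(\theta),\qquad F^*(u)=\inf_\theta F(\theta,u),\\
\Delta=\int_0^1\big\{F(\theta^0(u),u)-F^*(u)\big\}\,du.
\end{gathered}
\end{equation}
The last integrand is continuous on $\cU$ and zero elsewhere (see Appendix A.1). Hence $\Delta>0$ if and only if $\theta^0(u)$ fails to minimize $F(\cdot,u)$ for some $u\in\cU$.

\begin{theorem}\label{T21}
Let Assumptions \ref{A1} and \ref{A3} hold.
\begin{enumerate}
\item For every $\epsilon>0$, w.p.a.1,
\[
\Pi^J\Big(\frac1T\sum_{t\in\cT}\log v(\theta_t)<-\int_0^1F^*(u)\,du-\epsilon\;\Big|\;X\Big)\le e^{-\epsilon T/2}.
\]
\item If $\Delta>0$, there is $\delta>0$ such that $\Pi^J(d_T(\bth,\theta^0)\le\delta\mid X)\le e^{-\Delta T/4}$ w.p.a.1.
\end{enumerate}
\end{theorem}

So when $\Delta>0$, a fixed neighbourhood of the truth has exponentially small posterior mass. Neither $\Delta$ nor $\delta$ depends on the prior, and no choice of fixed hyperparameters changes the conclusion. Since the reduced form is a continuous function of the structural parameters, the posterior of the latter does not concentrate on their identified set.

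\subsection{The Posterior Limit}

We next find where the posterior goes instead. Let
\[
\cE_T(\bth)=\frac1T\sum_{t=1}^T\big(\{F(\theta_t,\tau_t)-F^*(\tau_t)\}\wedge1\big).
\]

\begin{theorem}\label{T22}
Let Assumptions \ref{A1}--\ref{A3} hold. For every $\epsilon>0$ and every sequence $\delta_T\to0$, w.p.a.1,
\[
\Pi^J(\cR_T\le\delta_T,\ \cE_T\ge\epsilon\mid X)\le e^{-\epsilon T/2}.
\]
If the prior is slow, then $\Pi^J(\cE_T\ge\epsilon\mid X)\to_P0$.
\end{theorem}

The first statement also covers hierarchical priors. It says that a posterior path either nearly minimizes $F$ at most dates, or has period-to-period changes that do not vanish. The true path has $\cR_T\to0$, so the second outcome is itself an error. The parameter space is not truncated.

\subsection{On Impulse Responses}

The date-$t$ impulse responses are continuous functions of $(\theta_t,O_t)$. Their limiting posterior is as follows.

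\begin{corollary}\label{C21}
Let Assumptions \ref{A1}--\ref{A3} hold with a slow prior. Suppose that $v$ is continuous and that $F(\cdot,u)$ has a unique minimizer $\theta^*(u)$ for each $u$. Then $\Pi^J(d_T(\bth,\theta^*)\ge\epsilon\mid X)\to_P0$ for every $\epsilon>0$. Moreover, for every bounded continuous function $h$,
\[
\frac1T\sum_{t\in\cT}\Big|E^J\big[h(\theta_t,O_t)\mid X\big]-H(\theta^*(\tau_t))\Big|\to_P0,
\]
where $E^J$ is the posterior expectation and $H(\theta)=v(\theta)^{-1}\int_{\cS(\theta)}h(\theta,O)\,\mu(dO)$.
\end{corollary}

The posterior thus spreads over the identified set of the pseudo-true parameter $\theta^*(u)$.

\section{Conditions for Inconsistency and Consistency}

It remains to decide when $\Delta>0$. Let $a_i$ be the $i$th column of the impact matrix $L(\Omega)O$. By \emph{impulse response restrictions} we mean finitely many inequalities
\begin{equation}\label{irf}
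c_j(B)^\top a_{i_j}>0,
\end{equation}
with continuous vectors $c_j(B)$. These include sign and ranking restrictions on the responses to a shock at any finite set of horizons, computed from the date-$t$ coefficients. For such restrictions $v$ is continuous wherever it is positive, because all $c_j(B)$ are then nonzero and the equality cases in \eqref{irf} are $\mu$-null.

\begin{theorem}\label{T31}
Let Assumption \ref{A1} hold.
\begin{enumerate}
\item If $v$ is differentiable at $\theta^0(u)$ with a nonzero gradient for some $u\in\cU$, then $\Delta>0$.
\item Let the restrictions be of the form \eqref{irf} and concern one shock. If the vectors $c_j(B^0(u))$ are not all proportional for some $u\in\cU$, then $\Delta>0$.
\item Let the restrictions be of the form \eqref{irf} and concern any number of shocks. Fix a stable $B$ at which they can be satisfied and at which some shock is subject to two linearly independent restrictions. Then there is a nonempty open set of matrices $\Omega$, all with $v>0$, such that $\Delta>0$ whenever the true path passes through $(B,\Omega)$ at some $u\in\cU$.
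\end{enumerate}
\end{theorem}

Part 2 has no exceptional parameter values. Its condition cannot be dropped: if the restrictions only normalize the sign of one impact response per shock, then $v$ is constant and $\Pi^J=\Pi^C$.

There is a simple reading of part 2. For one shock, $v$ is the probability that a $N(0,\Omega)$ vector lies in the cone defined by \eqref{irf}. The joint posterior therefore behaves as if the sample contained, at every restricted date, a second innovation that was observed to lie in that cone.

The next theorem shows that removing these artificial observations restores consistency.

\begin{theorem}\label{T32}
Let Assumptions \ref{A1} and \ref{A2} hold. Let the prior be hierarchical, or be slow and satisfy Assumption \ref{A3}. Then, for every $\epsilon>0$,
\[
\Pi^C(d_T(\bth,\theta^0)\ge\epsilon\mid X)\to_P0.
\]
The same holds for $\Pi^J$ if $\cT$ is replaced by a nonrandom subset of $\cT$ with $o(T)$ elements.
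\end{theorem}

Under one and the same hierarchical prior, therefore, $\Pi^C$ is consistent while $\Pi^J$ is inconsistent whenever $\Delta>0$.

\section{Two Examples}

In this section $d=2$, $\cU=[0,1]$, and the restrictions apply on impact. We describe $\Omega$ by its standard deviations $\sigma_1,\sigma_2$ and its correlation $\rho$. In both examples $v$ is a continuous positive function of $\rho$ alone, and the minimizer of $F(\cdot,u)$ is unique and satisfies
\begin{equation}\label{sig}
B^*=B^0,\qquad (\sigma_i^*)^2=(\sigma_i^0)^2\,\frac{1-\rho^*\rho^0}{1-(\rho^*)^2},\quad i=1,2,
\end{equation}
where the argument $u$ is suppressed. Corollary \ref{C21} then applies.

\subsection{Supply and Demand}

Let $x_t$ consist of a price and a quantity. The demand shock raises both. The supply shock raises the price and lowers the quantity.

\begin{proposition}\label{P41}
Let Assumption \ref{A1} hold. Then $v=\arccos|\rho|/(4\pi)$, and the following statements hold.
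\begin{enumerate}
\item The minimizer of $F(\cdot,u)$ is unique and satisfies \eqref{sig}. We have $\rho^*=0$ if and only if $|\rho^0|\le2/\pi$. Otherwise $\rho^*$ has the sign of $\rho^0$ and solves
\[
\frac{|\rho^0|-|\rho^*|}{1-\rho^0\rho^*}=\frac{\sin\phi^*}{\phi^*},\qquad\phi^*=\arccos|\rho^*|.
\]
\item Let $\rho^0\ne0$ be constant over time, and put $\bar\rho=\cos\big(\frac\pi2\sqrt{1-(\rho^0)^2}\big)$. Then $\bar\rho<|\rho^0|$. For every prior satisfying Assumption \ref{A3} and every $\epsilon>0$,
\[
\Pi^J\Big(\frac1T\sum_{t=1}^T|\rho_t|\le\bar\rho+\epsilon\;\Big|\;X\Big)\to_P1.
\]
\end{enumerate}
\end{proposition}

For $\rho^0>0$, the identified set of the slope of the supply curve is $(\rho^0,1/\rho^0)$ in units of $\sigma_2^0/\sigma_1^0$, as in Leamer (1981). The limiting posterior of Corollary \ref{C21} puts mass
\begin{equation}\label{out}
\frac{2}{\phi^*}\arctan\frac{\rho^0-\rho^*}{\sin\phi^*}
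\end{equation}
outside this set. Table \ref{Tab} evaluates these formulas.

\begin{table}[h]
\centering
\caption{Large-sample behaviour of the joint posterior in the supply and demand model}\label{Tab}
\medskip
\begin{tabular}{lccccc}
\hline
True correlation $\rho^0$ & 0.20 & 0.40 & 0.60 & 0.80 & 0.90\\
\hline
Upper bound $\bar\rho$ (Assumption \ref{A3} only) & 0.03 & 0.13 & 0.31 & 0.59 & 0.77\\
Limit $\rho^*$ (slow priors) & 0 & 0 & 0 & 0.20 & 0.39\\
Mass outside the identified set (slow priors) & 0.25 & 0.48 & 0.69 & 0.80 & 0.86\\
\hline
\end{tabular}
\end{table}

\subsection{A Tightly Identified Shock}

Now let one shock raise both variables, and put $\psi=\arccos(-\rho)$. If $\rho^0<0$, the identified set of the impact response of the first variable is $(0,\sigma_1^0\sin\psi^0)$. This set is short when $\rho^0$ is close to $-1$.

\begin{proposition}\label{P42}
Let Assumptions \ref{A1}--\ref{A3} hold with a slow prior and a constant $\Omega^0$. Then $v=\psi/(2\pi)$, and the following statements hold.
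\begin{enumerate}
\item The minimizer of $F(\cdot,u)$ is unique, satisfies \eqref{sig}, and solves
\begin{equation}\label{psi}
\tan^2\frac{\psi^0}{2}=\frac{\psi^*-\sin\psi^*}{\psi^*+\sin\psi^*}\,\tan^2\frac{\psi^*}{2}.
\end{equation}
\item For each $\alpha\in(0,1)$ there is $\rho_\alpha\in(-1,0)$ such that the following holds if $\rho^0<\rho_\alpha$. At all but $o_P(T)$ dates, the equal-tailed $1-\alpha$ credible interval of $\Pi^J$ for the impact response of the first variable is disjoint from the true identified set.
\end{enumerate}
\end{proposition}

With constant parameters, credible intervals asymptotically lie inside the identified set (Moon and Schorfheide, 2012). Here they lie outside it, and this happens when the restrictions are most informative.

\section{Conclusions and Discussion}

We have shown that joint conditioning on sign restrictions at a positive share of dates generally makes the posterior of a time-varying VAR inconsistent. We have also found its limit under slow drift, and proved that the conditionally uniform posterior is consistent. The results concern the target distribution, and they do not question the validity of any sampler for it. The two posteriors involve a trade-off: the joint one keeps the prior separate from the identification scheme, at the cost of consistency.

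Some questions are not answered here. Under hierarchical priors we prove inconsistency and the dichotomy of Theorem \ref{T22}, but we do not identify the limit of $\Pi^J$. We also do not treat zero restrictions or serially dependent rotation priors, and we do not measure the distortion in any empirical application.

\appendix
\section{Proofs of the Main Results}

\subsection{Notation}

For a set of dates $I$, let $L_I(\bth)=\prod_{t\in I}f_t(\theta_t)/f_t(\theta^0(\tau_t))$, and write $L_T$ when $I$ contains all dates. Let $\cF_t$ be generated by the data up to date $t$. Let $P_{\bth}$ be the law of the data under a fixed path $\bth$, and let $P$ and $E$ refer to the true law. Since $EL_T(\bth)=1$, Fubini's theorem and Markov's inequality give, for nonrandom sets $A_T$,
\begin{equation}\label{markov}
\int_{A_T}L_T\,d\Pi_T\le T\,\Pi_T(A_T)\qquad\text{w.p.a.1}.
\end{equation}

A \emph{weight} is a lower semicontinuous function $w:\mathbb{R}^k\to[0,1]$ that is positive at $\theta^0(u)$ for all $u\in\cU$. Define $F_w$, $F_w^*$ and $\cE_T^w$ with $w$ in place of $v$, and put
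\[
N_w(A)=\int_AL_T(\bth)\prod_{t\in\cT}w(\theta_t)\,\Pi_T(d\bth).
\]
Write $N_w$ for the integral over all paths. Then $\Pi^J(A\mid X)=N_v(A)/N_v$.

The function $K$ is continuous and vanishes only at $\theta=\theta^0(u)$. Since $\Sigma(u)$ is uniformly positive definite, $K(\theta,u)\to\infty$ as $|\theta|\to\infty$, uniformly in $u$. Also, $F_w^*$ is bounded, as one sees by evaluating $F_w$ at any fixed point with $w>0$. The infimum defining $F^*_w$ can therefore be restricted to a fixed compact set. Hence $F_w^*$ is continuous on $\cU$, and it is zero off $\cU$.

Let $y_t=(x_t^\top,z_{t-1}^\top)^\top$, and let $S(u)$ be its second moment matrix in the stationary VAR with parameter $\theta^0(u)$. Choose $c_0>0$ with $\lambda_{\min}(S(u))\ge2c_0$ for all $u$. With $W(\theta)=[I_d,-B]^\top\Omega^{-1}[I_d,-B]$,
\begin{equation}\label{quad}
\begin{aligned}
\log f_t(\theta)&=-\tfrac12\log\det(2\pi\Omega)-\tfrac12y_t^\top W(\theta)y_t,\\
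K(\theta,u)&=\tfrac12\log\frac{\det\Omega}{\det\Omega^0(u)}+\tfrac12\tr\big[\{W(\theta)-W(\theta^0(u))\}S(u)\big].
\end{aligned}
\end{equation}
As $|y_t|\ge1$, we have $|\log f_t(\theta)-\log f_t(\theta')|\le C|\theta-\theta'||y_t|^2$ for $\theta,\theta'$ in a compact set.

Finally, for an interval of dates $I$ with first date $s$, define the event
\[
G_I(\eta)=\Big\{\Big\|\frac1{|I|}\sum_{t\in I}y_ty_t^\top-S(\tau_s)\Big\|\le\eta,\quad\frac1{|I|}\sum_{t\in I}|y_t|^4\le C_0\Big\},
\]
where $C_0$ is the constant in Lemma \ref{L1}. The oscillation of $\bth$ on $I$ is $\max_{t,t'\in I}|\theta_t-\theta_{t'}|$.

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{P21}]
(1). Since $\Omega(\cdot)$ is a homeomorphism, $\lambda_{\min}(\Omega(\omega))\to0$ as $|\omega|\to\infty$ within $\{\|\Omega\|\le R\}$.

In the triangular parametrization, $\Omega=A^{-1}\operatorname{diag}(e^{2h_i})A^{-\top}$ with $A$ unit lower triangular, and $\omega$ collects the $h_i$ and the free entries of $A$. As $\det\Omega\to0$, we have $\min_ih_i\to-\infty$. Take $i$ attaining the minimum, and let $e$ be the $i$th row of $A$ divided by its norm, which is at least one. At $\omega'$, the quadratic form of $\Omega(\omega')$ in the $i$th row of $A'$ equals $e^{2h_i'}$. Thus $(e^\top\Omega(\omega')e)^{1/2}\le\exp(h_i+\eta)+\eta\sqrt R$, which proves the claim.

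In the second parametrization, $\Omega=D\Gamma D$, where $D=\operatorname{diag}(e^{h_i})$ and the correlation matrix $\Gamma$ is indexed by the vector $\gamma$ of below-diagonal entries of $\log\Gamma$. Correlation matrices have eigenvalues in $(0,d]$, where the logarithm has slope at least $1/d$. Expanding in the eigenbases of $\Gamma$ and $\Gamma'$ gives the first inequality in
\[
d^{-1}\|\Gamma-\Gamma'\|_F^2\le\tr\{(\log\Gamma-\log\Gamma')(\Gamma-\Gamma')\}\le\sqrt2\,|\gamma-\gamma'|\,\|\Gamma-\Gamma'\|_F.
\]
Here $\|\cdot\|_F$ is the Frobenius norm, and the second inequality holds because $\Gamma-\Gamma'$ has zero diagonal. So $\Gamma$ is Lipschitz in $\gamma$. On $\{\|\Omega\|\le R\}$ we have $\|D\|\le\sqrt R$, so $\Omega(\cdot)$ is Lipschitz there. Take $e$ to be an eigenvector for $\lambda_{\min}(\Omega(\omega))$.

(2) and (3). Fix $\vartheta$ and $r$. Given $Q$, the squared Cameron--Martin norm of the difference between the step path and the prior mean is at most $C\{1+1/\lambda_{\min}(Q)\}$. Shifting a symmetric set by this difference lowers its centred Gaussian probability by at most the factor $\exp(-C\{1+1/\lambda_{\min}(Q)\})$, by Jensen's inequality. In an eigenbasis of $Q$, the coordinates of $\theta_t-\theta_0$ are independent Brownian motions sampled at times up to $T\|Q\|$. A Brownian motion stays in a fixed symmetric interval up to time $s$ with probability at least $ce^{-Cs}$. Hence
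\[
\Pi_T\Big(\max_t|\theta_t-\vartheta(\tau_t)|<r\;\Big|\;Q\Big)\ge c\exp\{-CT\|Q\|-C/\lambda_{\min}(Q)\}.
\]
This gives Assumption \ref{A3} in case (3). In case (2), integrate over a set $\{q'\le\lambda_{\min}(Q),\ \|Q\|<q\}$ of positive mass, and let $q\downarrow0$ after $T\to\infty$.

If $\|Q\|\le q_T\to0$, then $\cR_T>q_T^{1/4}$ implies that a $\chi^2_{kT}$ variable exceeds $Tq_T^{-1/2}$. By Chernoff's bound,
\begin{equation}\label{slow}
T^{-1}\log\sup_{\|Q\|\le q_T}\Pi_T(\cR_T>q_T^{1/4}\mid Q)\to-\infty.
\end{equation}
So the prior in (3) is slow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T21}]
(1). Let $A$ be the set in the statement. By \eqref{markov}, $N_v(A)\le T\exp\{-T(\int F^*+\epsilon)\}$ w.p.a.1. By Lemma \ref{L2}, $N_v\ge\exp\{-T(\int F^*+\epsilon/4)\}$ w.p.a.1. Taking the ratio gives the claim.

(2). By Assumption \ref{A1}.2 and compactness, there is $r\in(0,1)$ such that $\log v(\theta)\le\log v(\theta^0(u))+\Delta/4$ whenever $u\in\cU$ and $|\theta-\theta^0(u)|\le r$. If $d_T(\bth,\theta^0)\le\delta$, then $|\theta_t-\theta^0(\tau_t)|>r$ at no more than $\delta T/r$ dates. At those dates in $\cT$, $\log v(\theta_t)\le0\le\log v(\theta^0(\tau_t))+C$. Since $\int_\cU\log v(\theta^0(u))\,du=-\int F^*-\Delta$, we obtain
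\[
\frac1T\sum_{t\in\cT}\log v(\theta_t)\le-\int F^*-\frac{3\Delta}{4}+\frac{C\delta}{r}+o(1).
\]
Choose $\delta$ with $C\delta/r<\Delta/4$, and apply part (1) with $\epsilon=\Delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T22}]
The first claim follows on dividing the bound of Lemma \ref{L4} by the bound of Lemma \ref{L2}, the latter applied with $\epsilon/4$. For a slow prior, \eqref{markov} shows that $N_v(\cR_T>\delta_T)\le e^{-MT}$ w.p.a.1 for every $M$. Lemma \ref{L2} then gives $\Pi^J(\cR_T>\delta_T\mid X)\to_P0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C21}]
On $\mathbb{R}^k\times\cU$, $F$ is continuous with values in $[0,\infty]$ and has compact sublevel sets. Off $\cU$, $F=K$ and $\theta^*=\theta^0$. Uniqueness and compactness show that $\theta^*$ is continuous on $\cU$ and that, for each $r>0$,
\[
c(r)=1\wedge\inf\{F(\theta,u)-F^*(u):u\in[0,1],\ |\theta-\theta^*(u)|\ge r\}>0.
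\]
If $d_T(\bth,\theta^*)\ge\epsilon$, then $|\theta_t-\theta^*(\tau_t)|\ge\epsilon/2$ at $\epsilon T/2$ or more dates, so $\cE_T\ge\epsilon c(\epsilon/2)/2$. The first claim now follows from Theorem \ref{T22}.

As $\theta'\to\theta$, $\liminf\mathbf{1}_{\cS(\theta')}\ge\mathbf{1}_{\cS(\theta)}$ pointwise and $v(\theta')\to v(\theta)$. So the indicators converge in $L^1(\mu)$, and $H$ is bounded and continuous on $\{v>0\}$. This open set contains the compact set $\theta^*(\cU)$. Since $E^J[h(\theta_t,O_t)\mid X]=E^J[H(\theta_t)\mid X]$, the second claim follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T31}]
The function $K$ is smooth in $(B,\Omega)$ and minimal at the truth. It is therefore at most quadratic in the distance from the truth, locally uniformly.

(1). A small step along the gradient raises $\log v$ linearly and $K$ at most quadratically. So $\theta^0(u)$ does not minimize $F(\cdot,u)$.

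(2). Fix $B=B^0(u)$ and let $\mathcal{C}=\{a:c_j^\top a>0\text{ for all }j\}$, which is nonempty because $v>0$. A column of a Haar matrix is uniform on the sphere, so $v(B,\Omega)=\Pr(Z\in\mathcal{C})$ with $Z\sim N(0,\Omega)$.

Remove redundant inequalities. The cone is not a half-space, so at least two remain, say those with $c_1$ and $c_2$. There is then a point $a^\circ$ with $c_2^\top a^\circ=0$ and $c_j^\top a^\circ>0$ for all remaining $j\ne2$. Choose $\kappa>0$ and a ball $\mathcal{N}$ centred at $a^\circ$ on which $c_j^\top a\ge\kappa$ for these $j$.

Take $b\in\mathcal{C}$ and put $M_s=I_d+s\,bc_1^\top$ for $s>0$. This matrix is invertible, and
\[
c_j^\top M_sa=c_j^\top a+s(c_j^\top b)(c_1^\top a).
\]
Hence $M_s$ maps $\mathcal{C}$ into itself. It also maps the slab $\{a\in\mathcal{N}:-s\kappa c_2^\top b<c_2^\top a\le0\}$ into $\mathcal{C}$. For small $s$, the slab has $N(0,\Omega^0(u))$ probability at least $cs$, and it is disjoint from $\mathcal{C}$. Therefore
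\[
v(B,M_s\Omega^0(u)M_s^\top)\ge v(B,\Omega^0(u))+cs.
\]
The divergence $K$ at this point is $O(s^2)$, so $\theta^0(u)$ does not minimize $F(\cdot,u)$.

(3). Write $v(\Omega)=v(B,\Omega)$. This function is continuous and not identically zero. If $c_1$ and $c_2$ are the two independent restrictions, then $v(\Omega)\le\Pr(c_1^\top Z>0,\,c_2^\top Z>0)$. The right side tends to zero as the correlation of $c_1^\top Z$ and $c_2^\top Z$ tends to $-1$. So $v$ is not constant.

The positive definite matrices form a connected set. Hence there is a ball, with compact closure inside $\{v>0\}$, on which $v$ is not constant; otherwise a positive level set of $v$ would be both open and closed. Suppose that every $\Omega$ in this ball minimized $F$ when $(B,\Omega)$ is the truth. Then
\[
\log v(\Omega')-\log v(\Omega)\le C\|\Omega'-\Omega\|^2
\]
for all $\Omega,\Omega'$ in the ball. This forces $v$ to be constant there, a contradiction. Thus some $\Omega$ in the ball is strictly improved on by some $\Omega'$. By continuity, so are all matrices near $\Omega$.
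\end{proof}

\begin{proof}[Proof of Theorem \ref{T32}]
Let $A=\{d_T(\bth,\theta^0)\ge\epsilon\}$. We first show that, for every nonrandom $b_T=o(T)$,
\begin{equation}\label{num}
e^{b_T}\int_AL_T\,d\Pi_T\to_P0.
\end{equation}
For the weight $w\equiv1$ we have $F_w=K$ and $F_w^*=0$. As in the proof of Corollary \ref{C21}, $\cE_T^w\ge c>0$ on $A$. By Lemma \ref{L4}, the part of the integral over $\{\cR_T\le\delta_T\}$ is exponentially small w.p.a.1, for any $\delta_T\to0$.

For a slow prior, \eqref{markov} handles the remaining part. For a hierarchical prior, Lemma \ref{L5} and a diagonal argument give $q_T\to0$ such that the part over $\{\|Q\|>q_T\}$ is $o_P(e^{-b_T})$. Take $\delta_T=q_T^{1/4}$. The part over $\{\|Q\|\le q_T,\ \cR_T>\delta_T\}$ is then handled by \eqref{markov} and \eqref{slow}. This proves \eqref{num}.

Now choose $0<v_0<\min_{u\in\cU}v(\theta^0(u))$, and let $w=\mathbf{1}\{v>v_0\}$. This is a weight with $F_w^*=0$. By Lemma \ref{L2}, $N_w\ge e^{-b_T}$ w.p.a.1 for some $b_T=o(T)$. The normalizing integral of $\Pi^C$ is at least $N_w$. That of $\Pi^J$ with $n_T=o(T)$ restricted dates is at least $v_0^{n_T}N_w$. In both cases the numerator is at most $\int_AL_T\,d\Pi_T$, so \eqref{num} completes the proof.
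\end{proof}

\begin{proof}[Proof of Proposition \ref{P41}]
Let $\phi=\arccos\rho$. Under $\mu$, the rows of the impact matrix are $\sigma_1(\cos\beta,\sin\beta)$ and $\sigma_2(\cos(\beta\pm\phi),\sin(\beta\pm\phi))$, with $\beta$ uniform and the two signs equally likely. The restrictions require the minus sign and $\beta\in(0,\pi/2)\cap(\phi-\pi/2,\phi)$. This interval has length $\arccos|\rho|$, which gives $v$.

For $\rho\ge0$ the interval is $(0,\phi)$. The slope of the supply curve, in units of $\sigma_2/\sigma_1$, is then
\[
\cos(\beta-\phi)/\cos\beta=\rho+\sin\phi\tan\beta.
\]
Replacing $\beta$ by $\phi-\beta$ inverts this ratio. These two facts give the identified set and, together with \eqref{sig}, formula \eqref{out}.

(1). Since $v$ depends only on $\rho$, we may first minimize $K$ for fixed $\rho$. Clearly $B=B^0$ is the unique optimum. With $s_i=\sigma_i^0/\sigma_i$,
\[
2K=\frac{s_1^2-2\rho\rho^0s_1s_2+s_2^2}{1-\rho^2}-2-2\log(s_1s_2)+\log\frac{1-\rho^2}{1-(\rho^0)^2}.
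\]
For a fixed product $s_1s_2$, this is smallest at $s_1=s_2$. It is then smallest at $s_1^2=(1-\rho^2)/(1-\rho\rho^0)$, which gives \eqref{sig}. Writing $\rho=\tanh\zeta$, the minimal value is
\begin{equation}\label{cosh}
\min K=\log\frac{1-\rho\rho^0}{\sqrt{(1-\rho^2)(1-(\rho^0)^2)}}=\log\cosh(\zeta-\zeta^0).
\end{equation}

For $\zeta\ne0$, the profiled criterion has derivative
\[
\tanh(\zeta-\zeta^0)+\operatorname{sign}(\zeta)\,\frac{\sin\varphi}{\varphi},\qquad\varphi=\arccos|\rho|.
\]
This derivative is strictly increasing, and it changes sign. At $\zeta=0$ it jumps from $-\rho^0-2/\pi$ to $-\rho^0+2/\pi$. The assertions follow.

(2). Evaluating \eqref{cosh} at $\rho=0$ gives $F^*\le-\log\{\sqrt{1-(\rho^0)^2}/8\}$. By Theorem \ref{T21}.1, for each $\epsilon'>0$,
\[
\frac1T\sum_{t=1}^T\log\arccos|\rho_t|\ge\log\Big(\frac\pi2\sqrt{1-(\rho^0)^2}\Big)-\epsilon'
\]
with posterior probability tending to one. The function $\log\arccos$ is concave and decreasing on $[0,1)$, so Jensen's inequality gives the bound. Finally, $\bar\rho<|\rho^0|$ because $(\pi/2)\sin\varphi>\varphi$ on $(0,\pi/2)$.
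\end{proof}

\begin{proof}[Proof of Proposition \ref{P42}]
Under $\mu$, the impact vector is $(\sigma_1\sin\beta,\ \sigma_2\sin(\psi-\beta))$ with $\beta$ uniform on the circle. The restrictions require $\beta\in(0,\psi)$. This gives $v$ and the identified set.

(1). By \eqref{cosh}, the profiled criterion has derivative $\tanh(\zeta-\zeta^0)-\sin\psi/\psi$. This is strictly increasing in $\zeta$ and changes sign. Since $e^\zeta=\tan(\psi/2)$, its zero is given by \eqref{psi}.

(2). The right side of \eqref{psi} is increasing in $\psi^*$ and behaves like $(\psi^*)^4/48$ near zero. Thus, as $\psi^0\downarrow0$,
\[
\psi^*\sim\{12(\psi^0)^2\}^{1/4},\qquad
\Big(\frac{\sigma_1^*}{\sigma_1^0}\Big)^2=\frac{1-\cos\psi^*\cos\psi^0}{\sin^2\psi^*}\to\frac12.
\]
At $\theta^*$, the response is $\sigma_1^*\sin\beta$ with $\beta$ uniform on $(0,\psi^*)$. It is at most $\sigma_1^0\sin\psi^0$ with probability
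\[
\frac1{\psi^*}\arcsin\Big(\frac{\sigma_1^0}{\sigma_1^*}\sin\psi^0\Big)\sim\frac{\sqrt2\,\psi^0}{\psi^*}\to0.
\]
Choose $\rho_\alpha$ so that this probability is below $\alpha/2$ for $\rho^0<\rho_\alpha$. Apply Corollary \ref{C21} to a continuous majorant of the indicator of this event whose limiting expectation is still below $\alpha/2$. At all but $o_P(T)$ dates, the posterior $\alpha/2$ quantile then exceeds $\sigma_1^0\sin\psi^0$.
\end{proof}

\section{Preliminary Lemmas and Their Proofs}

\subsection{Preliminary Lemmas}

Assumption \ref{A1} is in force throughout. Lemma \ref{L1} is a version, for merely continuous coefficients, of the frozen-coefficient approximation in Proposition 2.1 of Yan, Gao and Peng (2021).

\begin{lemma}\label{L1}
There are $C$, $C_0$ and $\varrho<1$ such that the following hold for all large $T$.
\begin{enumerate}
\item $E|y_t|^4\le C_0-1$ and $\|Ey_ty_t^\top-S(\tau_t)\|\le C\varrho^t+o(1)$, uniformly in $t$.
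\item $\operatorname{Var}(\sum_{t\in I}h_t(y_t))\le C|I|$ for all polynomials $h_t$ of degree at most four with coefficients bounded by one.
\item For each $\eta\in(0,1]$, $P(G_I(\eta)^c)\le C\eta^{-1}|I|^{-1/2}+o(1)$, uniformly over intervals with $|I|\le2\sqrt T$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{L2}
Let Assumption \ref{A3} hold. For every weight $w$ and every $\epsilon>0$, w.p.a.1,
\[
N_w\ge\exp\Big\{-T\Big(\int_0^1F_w^*+\epsilon\Big)\Big\}.
\]
\end{lemma}

\begin{lemma}\label{L3}
Let Assumption \ref{A2} hold. There is $a\in(0,1/2)$ with the following property. For every $M>0$ there are $R,R_0\ge1$, $\eta_0\in(0,1)$ and a compact set $\cK$ such that, for every interval $I$ with first date $s$,
\[
P_{\bth}(G_I(\eta_0)\mid\cF_{s-1})\le e^{-M|I|}
\]
in each of these cases:
\begin{enumerate}
\item $\|\Omega_t\|>R$ at more than $a|I|$ dates of $I$;
\item $\|B_s\|\ge R_0$ and $\max_{t\in I}\|B_t-B_s\|\le\eta_0\|B_s\|$;
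\item $\theta_s\notin\cK$ and the oscillation of $\bth$ on $I$ is at most $\eta_0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{L4}
Let Assumption \ref{A2} hold. For every sequence of priors, every weight $w$, every $\epsilon>0$ and every $\delta_T\to0$, w.p.a.1,
\[
N_w(\cR_T\le\delta_T,\ \cE_T^w\ge\epsilon)\le\exp\Big\{-T\Big(\int_0^1F_w^*+\frac{3\epsilon}4\Big)\Big\}.
\]
\end{lemma}

\begin{lemma}\label{L5}
Let Assumption \ref{A2} hold, and let the prior be hierarchical. For every $q>0$ and every nonrandom $b_T=o(T)$,
\[
e^{b_T}\int_{\|Q\|>q}L_T\,d\Pi_T\to_P0.
\]
\end{lemma}

\subsection{Proofs of the Preliminary Lemmas}

\begin{proof}[Proof of Lemma \ref{L1}]
Let $\Phi(u)$ be the true companion matrix. By compactness and the spectral radius condition, there is $m$ with $\|\Phi(u)^m\|\le1/4$ for all $u$. By uniform continuity, every product of $m$ consecutive matrices $\Phi(\tau_t)$ has norm at most $1/2$ for large $T$. So every product of $j$ consecutive matrices has norm at most $C\varrho^j$.

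Iterating \eqref{model} writes $y_t$ as a Gaussian moving average. Its coefficients at lag $j$ are $O(\varrho^j)$, and the initial values contribute $O(\varrho^t)$. For each fixed $j$, the coefficients differ from those of the VAR frozen at $\tau_t$ by $o(1)$, uniformly in $t$. Dominated convergence gives (1).

The representation also gives $\|\operatorname{Cov}(y_t,y_{t'})\|\le C\varrho^{|t-t'|}$. Isserlis' formula then yields (2). Part (3) follows from (1), (2), the continuity of $S$, and the inequalities of Markov and Chebyshev.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Let $\epsilon'>0$. On $\cU$, the functions $F_w^*$ and $K(\theta,\cdot)$ are continuous. Off $\cU$, we can approximate $\theta^0$ uniformly. Hence there is a step function $\vartheta$ with $F_w(\vartheta(u),u)\le F_w^*(u)+\epsilon'$ for all $u$.

By lower semicontinuity, there is $r\le\epsilon'\wedge1$ such that $w(\theta)\ge e^{-\epsilon'}w(\vartheta(u))$ whenever $|\theta-\vartheta(u)|<r$. By \eqref{quad} and Lemma \ref{L1},
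\[
T^{-1}\log L_T(\vartheta)\to_P-\int_0^1K(\vartheta(u),u)\,du,
\]
and $T^{-1}\sum_t|y_t|^2\le C$ w.p.a.1. Decrease $r$ if necessary. Then, w.p.a.1, every path with $\max_t|\theta_t-\vartheta(\tau_t)|<r$ satisfies $\log L_T(\bth)\ge\log L_T(\vartheta)-\epsilon'T$. Integrating over these paths and using Assumption \ref{A3} gives
\[
T^{-1}\log N_w\ge-\int F_w^*-3\epsilon'-o_P(1).
\]
Take $\epsilon'=\epsilon/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
Put $n=|I|$. Choose $a\in(0,1/2)$ with $\sqrt{aC_0}\le c_0/2$, and require $\eta_0\le c_0$. Under $P_{\bth}$, the residuals $\nu_t=x_t-B_tz_{t-1}$, $t\in I$, are independent $N(0,\Omega_t)$ vectors that are independent of $\cF_{s-1}$.

\emph{Case 1.} Let $b=(2C_0/a)^{1/4}$. On $G_I(\eta_0)$, at most $an/2$ dates have $|x_t|>b$. So at least $an/2$ dates have both $\|\Omega_t\|>R$ and $|x_t|\le b$. At a date with $\|\Omega_t\|>R$, the conditional probability of $|x_t|\le b$ is at most $b/\sqrt R$. A union bound over subsets of $I$ gives the bound $2^n(b/\sqrt R)^{an/2}$. Fix $R$ so large that this is at most $e^{-Mn}$.

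\emph{Cases 2 and 3.} Let $J=\{t\in I:\|\Omega_t\|\le R\}$. By Case 1 we may assume that $|I\setminus J|\le an$. On $G_I(\eta_0)$, the Cauchy--Schwarz inequality gives, for every vector $\ell$,
\begin{equation}\label{lower}
\sum_{t\in J}(\ell^\top y_t)^2\ge\big(c_0-\sqrt{aC_0}\big)n|\ell|^2\ge c_0n|\ell|^2/2.
\end{equation}

Let $\kappa>0$. Suppose that there is a unit vector $e$ such that $\ell=(e^\top,-e^\top B_s)^\top$ satisfies
\begin{equation}\label{dir}
e^\top\Omega_te\le\kappa|\ell|^2\quad\text{and}\quad\|B_t-B_s\|\le\eta_0|\ell|\qquad\text{for all }t\in J.
\end{equation}
We have $e^\top\nu_t=\ell^\top y_t-e^\top(B_t-B_s)z_{t-1}$, and $\sum_{t\in I}|z_{t-1}|^2\le C_0^{1/2}n$ on $G_I(\eta_0)$. If $\eta_0$ is small in terms of $c_0$ and $C_0$, then \eqref{lower} and the triangle inequality give
\[
\sum_{t\in J}(e^\top\nu_t)^2\ge c_0n|\ell|^2/4\qquad\text{on }G_I(\eta_0).
\]
The left side is stochastically at most $\kappa|\ell|^2\chi^2_n$. So the probability of $G_I(\eta_0)$ is at most $2^{n/2}\exp\{-c_0n/(16\kappa)\}$. Fix $\kappa$ so small that this is at most $e^{-Mn}$.

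It remains to find $e$. Let $R_0=\max\{1,\sqrt{R/\kappa}\}$. In Case 2, take a leading left singular vector of $B_s$. Then $|\ell|\ge\|B_s\|\ge R_0$, and \eqref{dir} holds.

For Case 3, take $\eta$ and $\cK_0$ from Assumption \ref{A2}, and require $\eta_0\le\eta$. Let $\cK$ be the product of $\{\|B\|\le R_0\}$ and the closed unit neighbourhood of $\cK_0$. If $\|B_s\|\ge R_0$, we are in Case 2. Otherwise $\omega_t\notin\cK_0$ for all $t\in I$. Assumption \ref{A2}, applied at any date of $J$, gives $e$ with $e^\top\Omega_te\le\kappa$ for all $t\in J$. Since $|\ell|\ge1$, \eqref{dir} holds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
Let $M=1+\sup_uF_w^*(u)$, $K_M=K\wedge M$ and $\epsilon'=\epsilon/10$. Take $\eta_0$ and $\cK$ from Lemma \ref{L3}. Choose integers $n=n_T\to\infty$ with $n\le\sqrt T$ and $n\delta_T\to0$. Split the dates into intervals $I_j$ with first dates $s_j$ and lengths $n_j\in[n,2n]$.

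\emph{Step 1: one block.} We claim that there is $\eta\in(0,\eta_0]$ such that, for large $T$ and every path with oscillation at most $\eta$ on $I_j$,
\begin{equation}\label{block}
P_{\bth}(G_{I_j}(\eta)\mid\cF_{s_j-1})\le\exp\big[-n_j\{K_M(\theta_{s_j},\tau_{s_j})-\epsilon'\}\big].
\end{equation}
If $\theta_{s_j}\notin\cK$, this follows from Lemma \ref{L3}. If $\theta_{s_j}\in\cK$, then \eqref{quad} shows that, on $G_{I_j}(\eta)$,
\[
n_j^{-1}\log L_{I_j}(\bth)\le-K(\theta_{s_j},\tau_{s_j})+C\eta+o(1).
\]
The left side of \eqref{block} equals $E[L_{I_j}(\bth)\mathbf{1}_{G_{I_j}(\eta)}\mid\cF_{s_j-1}]$, so the claim holds for small $\eta$.

The function $K_M$ is continuous, and it is constant outside a compact set. It is therefore uniformly continuous. Decrease $\eta$ so that, for large $T$, $K_M(\theta_t,\tau_t)\le K_M(\theta_{s_j},\tau_{s_j})+\epsilon'$ on every block with oscillation at most $\eta$.

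\emph{Step 2: all blocks.} Put $\chi_j(\bth)=\max\{K_M(\theta_{s_j},\tau_{s_j})-\epsilon',0\}$ if the oscillation on $I_j$ is at most $\eta$, and $\chi_j(\bth)=0$ otherwise. By \eqref{block},
\[
E\big[L_{I_j}(\bth)\exp\{n_j\chi_j(\bth)\mathbf{1}_{G_{I_j}(\eta)}\}\mid\cF_{s_j-1}\big]\le2.
\]
Iterating over $j$, and using Fubini's theorem and Markov's inequality, we get w.p.a.1
\[
\int L_T\exp\Big\{\sum_jn_j\chi_j\mathbf{1}_{G_{I_j}(\eta)}\Big\}\,d\Pi_T\le T\,2^{T/n}.
\]
By Lemma \ref{L1}.3, the blocks on which $G_{I_j}(\eta)$ fails have total length $o_P(T)$. Since $0\le\chi_j\le M$, it follows that
\begin{equation}\label{tilt}
\int L_T\exp\Big\{\sum_jn_j\chi_j\Big\}\,d\Pi_T\le e^{o_P(T)}.
\end{equation}

\emph{Step 3: conclusion.} Let $\cR_T(\bth)\le\delta_T$. The blocks with oscillation above $\eta$ have total length at most $2nT\delta_T/\eta=o(T)$. Hence
\[
\sum_jn_j\chi_j\ge\sum_{t=1}^TK_M(\theta_t,\tau_t)-2\epsilon'T-o(T).
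\]
By the choice of $M$,
\[
K_M(\theta,u)-\mathbf{1}\{u\in\cU\}\log w(\theta)\ge F_w^*(u)+\big(\{F_w(\theta,u)-F_w^*(u)\}\wedge1\big).
\]
If also $\cE_T^w(\bth)\ge\epsilon$, these two displays give
\[
\prod_{t\in\cT}w(\theta_t)\le\exp\Big\{\sum_jn_j\chi_j-T\Big(\int F_w^*+\epsilon-2\epsilon'-o(1)\Big)\Big\},
\]
uniformly in $\bth$. Since $\epsilon-2\epsilon'>3\epsilon/4$, the result follows from \eqref{tilt}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L5}]
Apply Lemma \ref{L3} with $M=5$, so that $e^{-M}<1/64$. Below, $I$ is an interval of fixed length $n$ with first date $s$, and $\nu_t=x_t-B_tz_{t-1}$.

\emph{Step 1: a test against nearly singular covariances.} For $r\in(0,1)$, put $b=(C_0/r^d)^{1/4}$ and $\eta_1=\min\{\eta_0,r/(2b)\}$. Let $\mathcal{B}$ be a finite $\eta_1$-net of $\{\|B\|\le R_0\}$. The true conditional density of $x_t$ is bounded. So there is $C_1$, not depending on $r$, such that
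\[
P(|x_t-Bz_{t-1}|\le2r\mid\cF_{t-1})\le C_1r^d/2\qquad\text{for all }B.
\]
Let $G'_I$ be the event that $G_I(\eta_0)$ holds and that, for each $B\in\mathcal{B}$, at most $C_1r^dn$ dates of $I$ satisfy $|x_t-Bz_{t-1}|\le2r$. By Lemma \ref{L1} and Azuma's inequality, for each fixed $r$,
\begin{equation}\label{good}
\lim_{n\to\infty}\limsup_{T\to\infty}\max_{|I|=n}P\big((G'_I)^c\big)=0.
\end{equation}

Let $\cK_1=\{\omega:\|\Omega\|\le R,\ \lambda_{\min}(\Omega)\ge r^2\}$, which is compact. Consider a path with
\begin{equation}\label{sing}
\|B_s\|<R_0,\qquad\max_{t\in I}\|B_t-B_s\|\le\eta_1,\qquad\omega_t\notin\cK_1\ \text{ for all }t\in I.
\end{equation}
We claim that $P_{\bth}(G'_I\mid\cF_{s-1})\le1/64$ if $r$ is small and $n$ is large.

By Case 1 of Lemma \ref{L3}, we may assume that $\|\Omega_t\|\le R$ at $n/2$ or more dates. At these dates $\lambda_{\min}(\Omega_t)<r^2$. Working in an eigenbasis gives $P_{\bth}(|\nu_t|\le r)\ge c_1r^{d-1}$, where $c_1>0$ depends only on $R$ and $d$.

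On $G'_I$, at most $r^dn$ dates have $|z_{t-1}|>b$. At the other dates, $|\nu_t|\le r$ implies $|x_t-Bz_{t-1}|\le2r$, where $B\in\mathcal{B}$ is nearest to $B_s$. So on $G'_I$, at most $(C_1+1)r^dn$ dates have $|\nu_t|\le r$. Fix $r$ with $(C_1+1)r^d\le c_1r^{d-1}/4$. The $\nu_t$ are independent under $P_{\bth}$, so Hoeffding's inequality proves the claim.

\emph{Step 2: the prior.} Call a path \emph{detectable} on $I$ if it satisfies \eqref{sing} or Case 2 of Lemma \ref{L3}. For such a path, $P_{\bth}(G'_I\mid\cF_{s-1})\le1/64$. We claim that, for fixed $n$, there is $m$ with the following property. For all $Q$ with $\|Q\|>q$, and given the states up to date $s-m$, the path is detectable with prior probability at least $31/32$.

Let $q_B^2$ and $q_\omega^2$ be the norms of the two diagonal blocks of $Q$, so that $\|Q\|\le q_B^2+q_\omega^2$. With prior probability at least $63/64$,
\[
\max_{t\in I}\|B_t-B_s\|\le C_2q_B\sqrt n,
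\]
where $C_2$ depends only on the dimensions. Choose $q_1>0$ with $C_2q_1\sqrt n\le\eta_1$ and $q_1^2\le q/2$.

Suppose that $q_B>q_1$. Some unit linear functional of $\operatorname{vec}B_s$ has conditional standard deviation $q_B\sqrt m$. Hence $\|B_s\|<\max\{R_0,C_2q_B\sqrt n/\eta_0\}$ has probability at most $C(R_0/q_1+\sqrt n/\eta_0)/\sqrt m$. This is below $1/64$ for large $m$. Outside the two exceptional events, Case 2 of Lemma \ref{L3} holds.

Suppose instead that $q_B\le q_1$. Then $q_\omega^2>q/2$, and the probability that $\omega_t\in\cK_1$ for some $t\in I$ is at most $Cn/\sqrt{qm}$. This is below $1/64$ for large $m$. Outside the two exceptional events, Case 2 holds if $\|B_s\|\ge R_0$, and \eqref{sing} holds otherwise. The claim follows.

\emph{Step 3: conclusion.} Take $J_T=\lfloor T/(m+n)\rfloor$ consecutive segments of length $m+n$, and let $I_j$ consist of the last $n$ dates of the $j$th. Let $Y$ be the number of the events $G'_{I_j}$ that occur. For a fixed path, successive conditioning gives
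\[
E\big[L_T(\bth)\,16^{Y}\big]\le\prod_{j=1}^{J_T}\Big(1+\frac{16}{64}+16\cdot\mathbf{1}\{\bth\text{ is not detectable on }I_j\}\Big).
\]
By Step 2, the prior expectation of the right side is at most $2^{J_T}$ for each $Q$ with $\|Q\|>q$. Hence, w.p.a.1,
\[
\int_{\|Q\|>q}L_T\,d\Pi_T\le T\,2^{J_T}16^{-Y}.
\]
On $\{Y\ge J_T/2\}$, the right side is at most $T2^{-J_T}=o(e^{-b_T})$. By Markov's inequality, $P(Y<J_T/2)\le2\max_jP((G'_{I_j})^c)$. By \eqref{good}, the limit superior of this bound can be made arbitrarily small by the choice of $n$. This completes the proof.
\end{proof}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Amir-Ahmadi, P. and Drautzburg, T. (2021). Identification and inference with ranking restrictions. \emph{Quantitative Economics} 12, 1--39.
\item Archakov, I. and Hansen, P. R. (2021). A new parametrization of correlation matrices. \emph{Econometrica} 89, 1699--1715.
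\item Arias, J. E., Rubio-Ram\'irez, J. F., Rudolf, D. and Shin, M. (2025). Large SVARs. arXiv:2505.23542.
\item Arias, J. E., Rubio-Ram\'irez, J. F., Shin, M. and Waggoner, D. F. (2026). Inference based on time-varying SVARs identified with sign restrictions. \emph{Review of Economic Studies}, accepted manuscript.
\item Baumeister, C. and Hamilton, J. D. (2015). Sign restrictions, structural vector autoregressions, and useful prior information. \emph{Econometrica} 83, 1963--1999.
\item Baumeister, C. and Peersman, G. (2013). Time-varying effects of oil supply shocks on the US economy. \emph{American Economic Journal: Macroeconomics} 5(4), 1--28.
\item Berk, R. H. (1966). Limiting behavior of posterior distributions when the model is incorrect. \emph{Annals of Mathematical Statistics} 37, 51--58.
\item Bognanni, M. (2018). A class of time-varying parameter structural VARs for inference under exact or set identification. Federal Reserve Bank of Cleveland Working Paper 18-11.
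\item Cogley, T. and Sargent, T. J. (2005). Drifts and volatilities: monetary policies and outcomes in the post WWII US. \emph{Review of Economic Dynamics} 8, 262--302.
\item Dahlhaus, R. (1996). On the Kullback--Leibler information divergence of locally stationary processes. \emph{Stochastic Processes and their Applications} 62, 139--168.
\item Giacomini, R. and Kitagawa, T. (2021). Robust Bayesian inference for set-identified models. \emph{Econometrica} 89, 1519--1556.
\item Giacomini, R., Kitagawa, T. and Read, M. (2021). Identification and inference under narrative restrictions. arXiv:2102.06456.
\item Leamer, E. E. (1981). Is it a demand curve, or is it a supply curve? Partial identification through inequality constraints. \emph{Review of Economics and Statistics} 63, 319--327.
\item Moon, H. R. and Schorfheide, F. (2012). Bayesian and frequentist inference in partially identified models. \emph{Econometrica} 80, 755--782.
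\item Neyman, J. and Scott, E. L. (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} 16, 1--32.
\item Primiceri, G. E. (2005). Time varying structural vector autoregressions and monetary policy. \emph{Review of Economic Studies} 72, 821--852.
\item Read, M. and Zhu, D. (2026). Fast posterior sampling in tightly identified SVARs using `soft' sign restrictions. arXiv:2603.27088.
\item Rubio-Ram\'irez, J. F., Waggoner, D. F. and Zha, T. (2010). Structural vector autoregressions: theory of identification and algorithms for inference. \emph{Review of Economic Studies} 77, 665--696.
\item Schwartz, L. (1965). On Bayes procedures. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 4, 10--26.
\item Shalizi, C. R. (2009). Dynamics of Bayesian updating with dependent data and misspecified models. \emph{Electronic Journal of Statistics} 3, 1039--1074.
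\item Uhlig, H. (2005). What are the effects of monetary policy on output? Results from an agnostic identification procedure. \emph{Journal of Monetary Economics} 52, 381--419.
\item Uhlig, H. (2017). Shocks, sign restrictions, and identification. In \emph{Advances in Economics and Econometrics: Eleventh World Congress}, Vol.~2. Cambridge University Press.
\item Yan, Y., Gao, J. and Peng, B. (2021). On time-varying VAR models: estimation, testing and impulse response analysis. arXiv:2111.00450.
\end{list}
}

\end{document}
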